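\documentclass{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newproof{pf}{Proof}
\newproof{pot}{Proof of Theorem \ref{netthm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{frontmatter}

\title{Global convergence in closed queueing networks and the Poisson hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that closed networks of first-come-first-served queues with one class of customers satisfy the Poisson hypothesis at every load: as the number of copies of each station and the time tend to infinity, the nodes become independent stationary queues with Poisson input. The routing and the numbers of servers are arbitrary. The service times need only have finite variance and not all lie on one lattice, and neither assumption can be omitted.
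\end{abstract}

\begin{keyword}
Poisson hypothesis; closed queueing networks; monotone dynamical systems; first integral; propagation of chaos
\end{keyword}

\end{frontmatter}

\section{Introduction}

Few queueing networks can be solved exactly. A closed network with exponential service times has a stationary distribution of product form \cite{gordon}, but nothing comparable is available for general service times. The Poisson hypothesis, which goes back to Kleinrock \cite{kleinrock}, asserts that a large and well connected network is nevertheless simple: its nodes are nearly independent, and each receives a Poisson flow of constant rate. The usual way to make this precise is to replace each station by $N$ copies, and to send each customer to a randomly chosen copy of its next station. For large $N$ the flows are then nearly Poisson, but their rates depend on time. The difficulty is to show that these rates settle down.

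The best understood case is that of one station whose copies have one server each. Stolyar \cite{stolyar} treated the stationary regime for constant service times, and Karpelevich and Rybko \cite{karpelevich} derived the limiting dynamics. Rybko and Shlosman \cite{rybkoshlosman} proved that these dynamics converge to equilibrium, assuming a regular service time density and a moment of order greater than two. Their tool was a ``self-averaging'' identity for the single-server queue. The strong form of the hypothesis for such symmetric networks was established in \cite{vprs}. For general closed networks the hypothesis is known at low load \cite{lowload}, while with several classes of customers and priorities it can fail at high load, where the flows oscillate \cite{resonance}. See also \cite{rsjackson} for Jackson-type networks on countable graphs.

Here we prove the hypothesis for closed single-class networks at all loads (Theorem~\ref{netthm}). The result concerns the finite networks, holds when $N$ and the time tend to infinity together, and includes the stationary regime. We know of no earlier result of this kind which allows arbitrary routing and nodes with several servers. Even for one station, the regularity and moment assumptions of \cite{rybkoshlosman} are replaced by two conditions which cannot be omitted.

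The key idea is taken from work of Banaji and Mierczy\'nski on chemical reaction networks \cite{bm}, which builds on \cite{mierczynski}. They find an order, defined by a cube in the space of reaction extents, which the dynamics preserves strongly. An increasing first integral then forces convergence to the one equilibrium on each level set. For us the extents are the cumulative flows of customers, and the first integral is the number of customers. That cumulative flows in such networks depend monotonically on one another is classical \cite{shanthikumar,baccellifoss}. What is needed in addition is a strong form of monotonicity, and a proof that no part of the first integral is lost in a few very long queues.

\section{A convergence result}
\label{secconv}

The result in this section concerns solutions defined for all real times. Every limit of a large network at a large time will turn out to be such a solution.

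{\bf Notation.} A {\bf flow} is a nondecreasing right-continuous function $A\colon\R\to\R$. We write $A^n\to A$ if the measures $dA^n$ converge vaguely to $dA$. Equivalently, after adding suitable constants, $A^n(t)\to A(t)$ at each continuity point of $A$. For $r,C>0$ let $\cA(r,C)$ be the set of flows satisfying
\[
A(t)-A(s)\leq r(t-s)+C \qquad (s\leq t).
\]
Modulo constants this set is compact, by Helly's theorem. For a measure $G$ on $(0,\infty)$, $(G*u)(t)=\int u(t-\sigma)\,G(d\sigma)$.

Let $P=(p_{ij})$ be an irreducible stochastic matrix indexed by {\bf stations} $1,\ldots,d$, with invariant probability vector $\pi$. For each $i$, suppose that a map $q_i$ assigns to every $A\in\cA(r_i,C)$ a bounded right-continuous function $q_i[A]$. We assume that $q_i$ commutes with time shifts and is unaffected by adding a constant to $A$. Put $D_i[A]=A-q_i[A]$. One should think of $A$ as the cumulative input of a node, $q_i[A]$ as its content, and $D_i[A]$ as its cumulative output. Consider the system
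\begin{equation}
\label{eq1}
A_j(t)-A_j(s)=\sum_i p_{ij}\bigl(D_i[A_i](t)-D_i[A_i](s)\bigr)\qquad (s,t\in\R)
\end{equation}
for $A=(A_1,\ldots,A_d)$ with $A_i\in\cA(r_i,C)$. Summing over $j$ shows that
\[
H(A)=\sum_i q_i[A_i](t)
\]
does not depend on $t$. For $0\leq\lambda\leq r_i$, $q_i$ maps the flow $t\mapsto\lambda t$ to a constant, which we call $\ell_i(\lambda)$. The {\bf equilibria} of (\ref{eq1}) are the solutions $e(\lambda)$ with components $\lambda\pi_i t$, and
\[
H(e(\lambda))=\ell(\lambda)\equiv\sum_i\ell_i(\lambda\pi_i).
\]

\subsection{Three conditions}

\begin{enumerate}
\item
The maps $D_i$ are {\bf strongly monotone}. That is, there are probability measures $G_i$ on $(0,\infty)$, and a strictly increasing continuous function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$, such that $A\leq B$ in $\cA(r_i,C)$ implies
\[
D_i[B]-D_i[A]\geq G_i*\varphi(B-A).
\]
\item
The first integral is {\bf continuous and increasing}. That is, if $A^n\to A$ in $\cA(r_i,C)$ then $q_i[A^n](t)\to q_i[A](t)$ for all but countably many $t$, and each $\ell_i$ is strictly increasing.
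\item
The system is {\bf aperiodic}. Call $i_0,\ldots,i_n$ a route if $p_{i_ki_{k+1}}>0$ for each $k<n$. Let $\Sigma$ be the set of sums $\sigma_0+\cdots+\sigma_{n-1}$ with $\sigma_k\in\supp G_{i_k}$, taken along routes from station $1$ to itself. Then there is no $b>0$ with $\Sigma\subseteq b\Z$.
\end{enumerate}

\subsection{Remarks on the conditions}

{\bf Condition 1.} In \cite{bm}, two states are ordered when their difference has the form $sc+\Gamma z$ with $z\in[0,s]^n$, where $\Gamma$ is the stoichiometric matrix and $c$ is a fixed vector. Here the quantities $A_i/\pi_i$ play the part of the extents $z_i$. Condition 1 says that the cube $0\leq (B_i-A_i)/\pi_i\leq s$ is preserved, and that an output can touch a face of the cube only if the earlier input touched the same face.

{\bf Condition 2.} By right-continuity, an identity such as (\ref{eq1}) holds everywhere if it holds outside a countable set. So the solutions with a given value of $H$ form a compact set, invariant under time shifts. This set contains at most one equilibrium.

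{\bf Condition 3.} The set $\Sigma$ is closed under addition and generates a dense subgroup of $\R$. So for each $\varepsilon>0$ it contains points $s<s'<s+\varepsilon$, and hence all the points $ks+l(s'-s)$ with $k\geq1$ and $0\leq l\leq k$. It follows that $\mathrm{dist}(t,\Sigma)\to0$ as $t\to\infty$.

\subsection{The key theoretical result}

\begin{thm}
\label{mainthm}
Under Conditions 1, 2 and 3, every solution $A$ of (\ref{eq1}) is, up to additive constants, the equilibrium $e(\lambda)$ with $\ell(\lambda)=H(A)$.
\end{thm}

\begin{pf}
We push a solution against its own time translate until they touch. The passage from one point of contact to many follows the pattern of the Choquet--Deny lemma (see \cite[Chapter XI]{feller}).

Let $\mathcal{H}$ be the set of solutions with a given value $\rho$ of $H$. Fix $h>0$ and a nonempty, closed, shift-invariant set $\mathcal{K}\subseteq\mathcal{H}$. Define the finite number
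\[
M=\sup\{(A_i(t+h)-A_i(t))/\pi_i \,|\, A\in\mathcal{K},\ 1\leq i\leq d,\ t\in\R\}.
\]
\begin{enumerate}
\item
For $A\in\mathcal{K}$ put $u_i(t)=\pi_iM-A_i(t+h)+A_i(t)\geq0$. Condition 1, applied to the flows $A_i(\cdot+h)\leq A_i+\pi_iM$, gives
\[
\pi_iM-D_i[A_i](t+h)+D_i[A_i](t)\geq (G_i*\varphi(u_i))(t).
\]
Multiply by $p_{ij}$ and sum over $i$. By (\ref{eq1}) and $\pi P=\pi$,
\begin{equation}
\label{eqcontact}
u_j\geq\sum_i p_{ij}\,G_i*\varphi(u_i).
\end{equation}

\item
By shift invariance there are a station $j_0$ and solutions $A^n\in\mathcal{K}$ whose associated functions satisfy $u^n_{j_0}(0)\to0$. Let $Z_i$ be the set of $t$ for which there exist $t_n\to t$ with $u_i^n(t_n)\to0$. Suppose that $t\in Z_j$, $p_{ij}>0$ and $\sigma\in\supp G_i$. By (\ref{eqcontact}),
\[
\int\varphi(u_i^n(t_n-\sigma'))\,G_i(d\sigma')\to0.
\]
Every neighbourhood of $\sigma$ has positive $G_i$-measure, so $t-\sigma\in Z_i$. Apply this repeatedly, going backwards along routes from $i$ to $j_0$ which pass through station $1$. We find that $Z_i$ contains a translate of $-\Sigma$. Hence $\mathrm{dist}(t,Z_i)\to0$ as $t\to-\infty$, for every $i$.

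\item
Some $B\in\mathcal{K}$ satisfies
\begin{equation}
\label{eqper}
B_i(t+h)-B_i(t)=\pi_iM\qquad\mbox{for all $i$ and $t$.}
\end{equation}
To see this, choose $s_k$ so that each point of $I_k=[s_k-k,s_k+k]$ is within $1/k$ of each $Z_i$. Finitely many points of $Z_i$ suffice to come within $2/k$ of every point of $I_k$. So there is $n_k$ such that, for each $i$, every point of $I_k$ is within $3/k$ of a point where $u_i^{n_k}<1/k$. Let $B\in\mathcal{K}$ be a limit point of $A^{n_k}(\cdot+s_k)$. Then (\ref{eqper}) holds whenever $B_i$ is continuous at $t$ and $t+h$, and so everywhere.

\item
The set $\mathcal{K}$ contains $e(M/h)$. Indeed, the elements of $\mathcal{K}$ satisfying (\ref{eqper}) form a nonempty, closed, shift-invariant set. Apply parts 1--3 to that set, with $h\sqrt2$ in place of $h$. This gives a solution $B$ which satisfies (\ref{eqper}), and for which each measure $dB_i$ has both periods $h$ and $h\sqrt2$. So $dB_i$ is a multiple of Lebesgue measure, and $B=e(M/h)$ up to constants.

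\item
Let $M'$ be defined as $M$, but with an infimum. The same argument, with $u_i(t)=A_i(t+h)-A_i(t)-\pi_iM'$, shows that $\mathcal{K}$ contains $e(M'/h)$. Now take $\mathcal{K}=\mathcal{H}$. Then $\ell(M/h)=\rho=\ell(M'/h)$, so $M=M'=\lambda h$ where $\ell(\lambda)=\rho$. As $h$ was arbitrary, every element of $\mathcal{H}$ is $e(\lambda)$ up to constants. \qquad\qed
\end{enumerate}
\end{pf}

\section{Some background material}

\subsection{First-come-first-served nodes}
\label{secfifo}

Consider a node with $c$ servers. Its customers have arrival times $a_1\leq a_2\leq\cdots$ and service requirements $\sigma_1,\sigma_2,\ldots$. Customer $l$ begins service at time $b_l$ and leaves at time $\tau_l=b_l+\sigma_l$. Here $b_l$ is the larger of $a_l$ and the $c$th largest of $\tau_1,\ldots,\tau_{l-1}$, with $b_l=a_l$ if $l\leq c$.

So $b_l$ and $\tau_l$ are continuous nondecreasing functions of the arrival times and requirements, and they commute with time shifts. We allow arrival times $\pm\infty$. Customers arriving at $-\infty$ have no effect on the others, so deleting some initial customers can only make the others leave earlier. These facts will be used without comment.

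We also use two results of Kiefer and Wolfowitz \cite{kw1,kw2}. Suppose that arrivals are Poisson of rate $\lambda$, and that requirements are independent with a common law of mean $m$ and finite variance. If $\lambda m<c$, then the waiting times in this $M/G/c$ queue, started empty, converge in law to a stationary waiting time of finite mean. Also, the maximum of a random walk with negative drift and finite variance has finite mean.

\subsection{A node driven by a flow}
\label{secnode}

Let $F$ be a probability measure on $(0,\infty)$. Let $\Pi$ be a Poisson process on $\R\times(0,\infty)$ with intensity $dx\,F(d\sigma)$. A point $(x,\sigma)$ of $\Pi$ is a customer with {\bf label} $x$ and requirement $\sigma$. Given a flow $A$, this customer arrives at time
\[
a_A(x)=\inf\{t\,|\,A(t)\geq x\},
\]
so that $a_A(x)\leq t$ if and only if $x\leq A(t)$. Customers are served in the order of their labels. Thus the node receives Poisson input with mean measure $dA$.

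Let $b_A(x)$ be the time at which a customer with label $x$ would begin service. As in Loynes' construction \cite{loynes}, it is defined as the increasing limit, as $y\to-\infty$, of the corresponding time when labels below $y$ are deleted. It depends only on the points of $\Pi$ with labels below $x$. Put $\tau_A(x)=b_A(x)+S$, where $S$ has law $F$ and is independent of $\Pi$. By the Mecke formula, the mean number of customers present at time $t$ is
\begin{equation}
\label{eqq}
q[A](t)=\int_{-\infty}^{A(t)}\Prob(\tau_A(x)>t)\,dx.
\end{equation}
When this is finite, $D[A]=A-q[A]$ satisfies
\begin{equation}
\label{eqD}
D[A](t)=\int_\R\bigl(\Prob(\tau_A(x)\leq t)-\mathbf{1}_{\{x\leq0\}}\bigr)\,dx.
\end{equation}

The flow $A^L(t)=A(\max\{t,-L\})$ describes the node which receives only the arrivals after time $-L$. By monotone convergence,
\begin{equation}
\label{eqtrunc}
q[A^L](t)\uparrow q[A](t)\qquad\mbox{as } L\to\infty.
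\end{equation}

\begin{lem}
\label{nodelem}
Let $F$ have mean $m$ and finite variance, and let $rm<c$. On $\cA(r,C)$ the map $q$ has the properties assumed in Section~\ref{secconv}, and it satisfies Conditions 1 and 2. The measure $G$ in Condition 1 can be chosen so that $\sigma\in\supp F$ implies $\sigma,2\sigma\in\supp G$.
\end{lem}

\begin{pf}
Translation invariance of $\Pi$ shows that $q$ is unaffected by adding constants, and $q$ clearly commutes with time shifts. We compare with the {\bf reference node}, driven by the flow $rt$.
\begin{enumerate}
\item
{\bf A bound on waiting times.} Let $A\in\cA(r,C)$, and let $a_A(x)$ be finite. For $y\leq x$, the definition of $\cA(r,C)$ gives
\begin{equation}
\label{eqref}
a_A(y)\leq y/r+\theta,\qquad\mbox{where }\theta=a_A(x)+(C-x)/r.
\end{equation}
So customers with labels up to $x$ are served at most $\theta$ later than in the reference node. Hence $b_A(x)\leq a_A(x)+C/r+Z$, where $Z$ is the waiting time of $x$ in the reference node. This is a stationary waiting time, so $\E Z<\infty$. For $x\leq A(t)$ we also have $a_A(x)\leq t+(C+x-A(t))/r$. Therefore
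\begin{equation}
\label{eqdom}
\Prob(\tau_A(x)>t)\leq\Prob\bigl(Z+S>(A(t)-x-2C)/r\bigr).
\end{equation}
Thus $q[A]$ is bounded. By (\ref{eqD}), $D[A]$ is a flow, so $q[A]$ is right-continuous.

\item
{\bf Cuts.} Call $x$ a cut if, in the reference node, all customers with labels below $x$ have left by time $(x-C)/r$. By (\ref{eqref}) they have then left by time $a_A(x)$, for every $A\in\cA(r,C)$.

The probability $\kappa$ that $x$ is a cut does not depend on $x$, and it is positive. Indeed, by part 1 there is $v>0$ such that, with positive probability, all customers with negative labels have left the reference node by time $v$. If moreover there is no label in $[0,C+rv)$, which is an independent event, then $C+rv$ is a cut. By ergodicity of $\Pi$, almost surely there are arbitrarily negative cuts.

\item
{\bf Condition 1.} Let $A\leq B$. Then $\tau_B\leq\tau_A$, and by (\ref{eqD})
\begin{equation}
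\label{eqdiff}
D[B](t)-D[A](t)=\int_\R\Prob\bigl(\tau_B(x)\leq t<\tau_A(x)\bigr)\,dx.
\end{equation}
Fix $x$ and $l\in\{0,c\}$. If $l=0$, put $\vartheta=S$. If $l=c$, let $\vartheta$ be $S$ plus the least of the requirements of the $c$ customers immediately preceding $x$. Let $G^l$ be the law of $\vartheta$, and put $s=t-\vartheta$. Consider the event that
\begin{itemize}
\item $A(s)<x\leq B(s)$,
\item exactly $l$ labels lie in $[A(s),x)$, and
\item $A(s)$ is a cut.
\end{itemize}
On this event, in the node driven by $B$, the customers with labels below $A(s)$ have left by time $s$, and the remaining $l+1$ customers up to $x$ have arrived by time $s$. So $\tau_B(x)\leq t$. In the node driven by $A$ these $l+1$ customers almost surely arrive after time $s$, so $\tau_A(x)>t$.

The requirements which determine $\vartheta$ are independent of all labels and all other requirements. So, given $\vartheta$, the event has probability $\kappa e^{-z}z^l/l!$ if $z=x-A(s)$ lies in $(0,B(s)-A(s)]$, and probability zero otherwise. Integrating over $x$ in (\ref{eqdiff}) gives
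\[
D[B]-D[A]\geq G^l*\varphi_l(B-A),\qquad \varphi_l(u)=\kappa\int_0^u\frac{e^{-z}z^l}{l!}\,dz.
\]
Take $G=(G^0+G^c)/2$ and $\varphi=\min\{\varphi_0,\varphi_c\}$. If $\sigma\in\supp F$, then $\sigma\in\supp G^0$ and $2\sigma\in\supp G^c$.

\item
{\bf Condition 2.} Let $A^n\to A$, with the constants suitably chosen. Then $a_{A^n}(x)\to a_A(x)$ in $[-\infty,\infty]$ for all but countably many $x$. For all flows in $\cA(r,C)$ at once, the time at which $x$ begins service is determined by the finitely many customers between $x$ and an earlier cut. So $\tau_{A^n}(x)\to\tau_A(x)$ almost surely, for almost every $x$. By (\ref{eqq}), (\ref{eqdom}) and dominated convergence, $q[A^n](t)\to q[A](t)$ wherever $A$ and $D[A]$ are continuous.

Finally, (\ref{eqq}) shows that the flow $\lambda t$ has content $\lambda(\E Z_\lambda+m)$, where $Z_\lambda$ is the stationary waiting time. Increasing $\lambda$ shortens all interarrival times, so $Z_\lambda$ is nondecreasing in $\lambda$. The content is therefore strictly increasing. \qquad\qed
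\end{enumerate}
\end{pf}

\section{Applications to queueing networks}

\subsection{Assumptions on the network: Condition N}

Station $i$ consists of $N$ first-come-first-served {\bf nodes}, each with $c_i<\infty$ servers. A customer leaving station $i$ goes at once to station $j$ with probability $p_{ij}$. There it joins a uniformly chosen node and receives a service requirement with law $F_j$ on $(0,\infty)$, of mean $m_j$. All these choices are independent. The network contains $K_N$ customers, where $K_N/N\to\rho\in(0,\infty)$.

The {\bf state} of a node is the list of the remaining requirements of its customers, in order of arrival. It is a point of the disjoint union of the spaces $(0,\infty)^k$, $k\geq0$. We write $Q$ for the length of the list and $W$ for its sum. We always take the initial distribution to be invariant under permutations of the nodes within each station. This can be arranged by numbering the nodes at random.

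The following assumptions together form {\bf Condition N}.
\begin{enumerate}
\item[(N1)] $P$ is irreducible, with invariant probability vector $\pi$.
\item[(N2)] Each $F_i$ has finite variance.
\item[(N3)] There is no $b>0$ such that all the $F_i$ are concentrated on $b\Z$.
\end{enumerate}
Let $q_i$ be the map (\ref{eqq}) for station $i$. Then $\ell_i(\lambda)$ is the mean number of customers in the stationary $M/G/c_i$ queue with arrival rate $\lambda$ and service law $F_i$. The function $\ell(\lambda)=\sum_i\ell_i(\lambda\pi_i)$ is defined and strictly increasing for $0\leq\lambda<\min_i c_i/(\pi_im_i)$.

\begin{thm}
\label{netthm}
Assume Condition N. Let $t_N\to\infty$, and suppose that the initial state of a node at each station satisfies
\begin{equation}
\label{eqinit}
\E\,(W(0)+Q(0)-\varepsilon t_N)^+\to0\qquad\mbox{for every }\varepsilon>0.
\end{equation}
Then the following hold as $N\to\infty$.
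\begin{enumerate}
\item
The equation $\ell(\lambda)=\rho$ has a unique solution $\lambda$.
\item
Fix finitely many distinct nodes. Their states at time $t_N$, and their arrival processes seen from time $t_N$, converge jointly in distribution to those of independent stationary $M/G/c_i$ queues. A node of station $i$ has arrival rate $\lambda\pi_i$ in the limit.
\item
The mean number of customers at a node of station $i$ at time $t_N$ converges to $\ell_i(\lambda\pi_i)$.
\end{enumerate}
\end{thm}

Assumption (\ref{eqinit}) only asks that the initial queues have had time to clear. Before giving the proof, we show that the theorem contains the usual forms of the Poisson hypothesis.

\begin{cor}
\label{netcor}
Under Condition N, the conclusions of Theorem~\ref{netthm} hold in each of the following cases.
\begin{enumerate}
\item[{\rm (i)}]
The variables $W(0)+Q(0)$ are uniformly integrable, and $t_N\to\infty$ at any speed. Thus the time needed to approach equilibrium does not grow with $N$.
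\item[{\rm (ii)}]
Each network is in a stationary regime.
\end{enumerate}
\end{cor}

\begin{pf}
In case (i), (\ref{eqinit}) is immediate. In case (ii), choose $b_N$ so that, with probability at least $1-1/N$, every node has $W(0)+Q(0)\leq b_N$. Conditioning on this event changes the law of the process by at most $1/N$ in total variation. The conditioned networks satisfy (\ref{eqinit}) with $t_N=N+b_N^2$. For conclusion 3, note that the mean of $Q$ equals the mean of its average over the station, and that this average is at most $K_N/N$. \qquad\qed
\end{pf}

\subsection{Labelling the customers}
\label{seclabel}

Give each customer arriving at station $i$ a label. It is obtained by adding an independent exponential variable of mean $1/N$ to the label of the previous arrival at that station. Simultaneous arrivals are labelled one after another. Let $X_i(t)$ be the last label issued at station $i$ by time $t$, with $X_i(0)=0$.

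The labels form a Poisson process of rate $N$, and they are allocated to the nodes uniformly at random. So the labels and requirements allocated to the $N$ nodes form independent Poisson processes $\Pi_1,\ldots,\Pi_N$, each of intensity $dx\,F_i(d\sigma)$. Apart from its initial customers, node $n$ is exactly the node of Section~\ref{secnode} built from $\Pi_n$ and the random flow $X_i$. This flow depends on the $\Pi_n$, and we never assume otherwise.

The construction restarts at any fixed time $s$. The unused parts of the $\Pi_n$, with labels measured from $X_i(s)$, are again independent Poisson processes, independent of the past. Put $\bar\rho=\sup_NK_N/N$.

The next lemma shows that the conservation of customers keeps every station strictly below capacity.

\begin{lem}
\label{windowlem}
Fix a station $i$ and $T>0$. Let $J$ be the number of arrivals in $(0,T]$ at a given node of station $i$.
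\begin{enumerate}
\item[{\rm (i)}]
Without any moment assumption, there is $C_1$, independent of $N$ and of the initial state of the network, such that
\[
\Prob(X_i(T)>x)\leq C_1e^{-x/2},\qquad \Prob(J\geq l)\leq C_1e^{-l/8}.
\]
\item[{\rm (ii)}]
Assume (N2), let $T$ be sufficiently large, and put $r_i=c_i/m_i-T^{-1/2}$. Then $\Prob(X_i(T)>r_iT)\to0$ as $N\to\infty$, uniformly in the initial state.
\end{enumerate}
\end{lem}

\begin{pf}
We omit the index $i$. Let $\nu_n(x)$ be the number of labels of $\Pi_n$ in $(0,x]$. Let $R_n$ be the number of departures by time $T$ from a node at which all the customers of $\Pi_n$, and no others, are present at time $0$. At most $R_n$ customers of $\Pi_n$ can leave the actual node by time $T$. Hence
\begin{equation}
\label{eqcount}
X(T)>x\quad\mbox{implies}\quad\frac1N\sum_n(\nu_n(x)-R_n)^+\leq\bar\rho.
\end{equation}
The summands are independent copies of $(\nu(x)-R)^+$. Here $\nu(x)$ is Poisson with mean $x$, and $R$ is independent of $\nu(x)$. Each busy server takes a fresh requirement whenever it finishes one. So $R$ has the law of a sum of $c$ independent renewal counts on $[0,T]$.

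(i) The probability that one renewal count is at least $l$ is at most $e^{\theta T}(\E e^{-\theta S})^l$, for any $\theta>0$. Taking $\theta$ large shows that $\E e^R<\infty$. By (\ref{eqcount}) and the inequalities of Markov and Jensen,
\[
\Prob(X(T)>x)\leq e^{\bar\rho}\,\E e^{R}\,\E e^{-\nu(x)}\leq e^{\bar\rho}\,\E e^{R}\,e^{-x/2}.
\]
If $J\geq l$, then either $X(T)>l/4$ or $\nu_n(l/4)\geq l$. The latter event has probability at most $e^{-l}e^{(e-1)l/4}\leq e^{-l/2}$.

(ii) By Chebyshev's inequality there is $C_2$ such that $R\leq cT/m+C_2\sqrt T$ with probability at least $1/2$, for all large $T$. The mean of $\nu(rT)$ is $cT/m-\sqrt T$. By the central limit theorem, the probability that $\nu(rT)\geq cT/m+(C_2+1)\sqrt T$ has a positive limit as $T\to\infty$. So $\E(\nu(rT)-R)^+>\bar\rho$ for all large $T$. The claim now follows from (\ref{eqcount}) and the law of large numbers. \qquad\qed
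\end{pf}

\subsection{Customers do not accumulate in long queues}

The comparison with service in batches, used in the next proof, comes from the saturation rule of Baccelli and Foss \cite{baccellifoss}.

\begin{lem}
\label{uilem}
Under the assumptions of Theorem~\ref{netthm}, a given node satisfies, for each fixed $t\in\R$,
\begin{enumerate}
\item[{\rm (i)}]
$\displaystyle\lim_{v\to\infty}\limsup_{N\to\infty}\E\,(Q(t_N+t)-v)^+=0$;
\item[{\rm (ii)}]
$\displaystyle\lim_{L\to\infty}\limsup_{N\to\infty}\Prob\bigl(Q>0\mbox{ throughout }[t_N-L,t_N+t]\bigr)=0$.
\end{enumerate}
\end{lem}

\begin{pf}
We again omit the index of the station.
\begin{enumerate}
\item
Consider a fictitious node with the same arrivals, in which each requirement is increased by $\eta\in(0,1]$. Let $V(s)$ be the time it would need to empty if arrivals stopped at time $s$. Its customers leave no earlier than the actual ones, and each waiting customer needs service at least $\eta$. So
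\begin{equation}
\label{eqQV}
Q\leq c+cV/\eta,\qquad V(0)\leq W(0)+Q(0),
\end{equation}
and $V=0$ implies $Q=0$. Let $Y_k$ be the time which an empty fictitious node needs to serve the customers arriving in $(kT,(k+1)T]$, if they are presented together. Delaying these customers until the node is empty shows that
\begin{equation}
\label{eqlindley}
V((k+1)T)\leq(V(kT)-T)^++Y_k,
\end{equation}
and that $V(s)\leq V(kT)+Y_k$ for $kT\leq s\leq(k+1)T$.

\item
Let $Y^0$ be the corresponding time for the batch of customers with labels in an interval of length $rT$, where $r$ is as in Lemma~\ref{windowlem}(ii). A batch is completed within $1/c$ times the sum of its requirements, plus its largest requirement. By (N2), the largest requirement has mean $o(\sqrt T)$. Hence
\[
\E Y^0\leq T-m\sqrt T/c+o(\sqrt T)+\eta(rT/c+1).
\]
Fix $T$ large, and then $\eta$ small, so that Lemma~\ref{windowlem}(ii) applies and $\E Y^0<T$.

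\item
We bound the law of $Y_k$ given the past at time $kT$. By Lemma~\ref{windowlem}(ii), there are constants $\varepsilon_N\to0$ such that
\[
\Prob(Y_k>y\,|\,\mbox{past})\leq\Prob(Y^0>y)+\varepsilon_N.
\]
Also, $Y_k>y$ implies that, for some $l$, an $l$th customer arrives in the window and has increased requirement greater than $y/(2l^2)$. Whether the $l$th customer arrives in the window is independent of its own requirement. So by Lemma~\ref{windowlem}(i),
\[
\Prob(Y_k>y\,|\,\mbox{past})\leq g(y)\equiv\sum_{l\geq1}C_1e^{-l/8}\,\Prob\bigl(S+\eta>y/(2l^2)\bigr).
\]
By (N2), $\int_0^\infty(1+y)g(y)\,dy<\infty$. Define a nonnegative variable $Y^*$ by
\[
\Prob(Y^*>y)=\min\{1,\ g(y),\ \Prob(Y^0>y)+\varepsilon\}\qquad(y\geq0).
\]
It has finite variance. For small $\varepsilon>0$ we have $\delta\equiv T-\E Y^*>0$ and $\Prob(Y^*=0)>0$. Fix such an $\varepsilon$. For large $N$, the conditional law of $Y_k$ is dominated by the law of $Y^*$. On an enlarged probability space we may therefore take independent copies $Y_k^*$ of $Y^*$, independent of the initial state, with $Y_k\leq Y_k^*$.

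\item
Define $V^*_0=V(0)$ and $V^*_{k+1}=(V^*_k-T)^++Y^*_k$. By (\ref{eqlindley}), $V(kT)\leq V^*_k$. The variables $U_k=(V_k^*-T)^+$ obey $U_{k+1}=(U_k+Y_k^*-T)^+$. With $\xi_k=\sum_{l<k}(Y_l^*-\E Y^*)$, it follows that
\[
U_k\leq(V(0)-\delta k/2)^++(\xi_k-\delta k/2)^++\max_{0\leq j\leq k}\sum_{j\leq l<k}(Y_l^*-T).
\]
Let $k=t_N/T+O(1)$. The first term tends to $0$ in mean, by (\ref{eqinit}) and (\ref{eqQV}). So does the second, because the variables $\xi_k^2/k$ are uniformly integrable. The third is stochastically dominated by the maximum of a fixed random walk with negative drift and finite variance, which has finite mean. Since $V(s)\leq U_k+T+Y_k^*$ in the $k$th window, (i) follows from (\ref{eqQV}).

\item
The chain $U_k$ returns to $0$ infinitely often. After each return, $V^*_{k+1}=0$ with probability $\Prob(Y^*=0)>0$. So $V^*$ reaches $0$ almost surely. By monotonicity, the time taken is tight over bounded sets of starting points. Let $kT$ be the first multiple of $T$ after $t_N-L$. Part 4 shows that $\limsup_N\Prob(V_k^*>v)\to0$ as $v\to\infty$, uniformly in $L$. This proves (ii). \qquad\qed
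\end{enumerate}
\end{pf}

\subsection{A law of large numbers}

Put $A_i^N(t)=X_i(t_N+t)-X_i(t_N)$, where $X_i=0$ at negative times. By Lemma~\ref{windowlem}(i), the random measures $dA^N_i$ are tight in the vague topology. Let $\bar Q_i^N(t)$ be the average queue length at station $i$ at time $t_N+t$. Let $\bar Q_i^{N,L}(t)$ be the same average for {\bf truncated} nodes, which start empty at time $t_N-L$ and then receive the same customers as the actual nodes.

\begin{lem}
\label{llnlem}
Suppose that $A^N$ converges in distribution to $A$ along a subsequence, and that almost surely $A$ is continuous at $-L$. Then, for $t>-L$ outside a countable set, $(A^N,\bar Q_i^{N,L}(t))$ converges in distribution to $(A,q_i[A_i^L](t))$. The convergence holds jointly for all $i$ and finitely many $t$. No moment assumption is needed.
\end{lem}

\begin{pf}
Restart the construction of Section~\ref{seclabel} at time $t_N-L$. The truncated nodes of station $i$ are driven by the flow $B^N(t)=A_i^N(\max\{t,-L\})-A_i^N(-L)$. Regard each $\Pi_n$ as a sequence of labels and requirements, with the product topology. The empirical law of $\Pi_1,\ldots,\Pi_N$ converges in probability to the law of a Poisson process $\Pi$. For each integer $x$, the empirical second moment of $\nu_n(x)$ also converges in probability. By Skorokhod's theorem, we may suppose that these limits, and $A^N\to A$, hold almost surely. Then $B^N$ converges to $B=A_i^L-A_i(-L)$.

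Let $Q(B,\Pi,t)$ be the queue length at time $t$ of the node built from $B$ and $\Pi$. By Section~\ref{secfifo}, it is locally constant as a function of $(B,\Pi)$ provided that no label is a discontinuity point of $a_B$, and that $t$ is neither an arrival time nor a departure time. Take $\Pi$ independent of $A$. The first proviso holds almost surely. The second holds almost surely for all $t$ outside a countable set, since countably many random variables have only countably many atoms in all.

Fix such a $t$ and a typical realisation. By the extended continuous mapping theorem, the empirical law of the numbers $Q(B^N,\Pi_n,t)$ converges to the law of $Q(B,\Pi,t)$ given $B$. For large $N$ these numbers are at most $\nu_n(x)$, for any integer $x>B(t+1)$. So their average converges as well, and its limit is $q_i[B](t)=q_i[A_i^L](t)$. \qquad\qed
\end{pf}

\subsection{Proof of Theorem~\ref{netthm}}

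It remains to show that every limit of $A^N$ is a solution to which Theorem~\ref{mainthm} applies.

\begin{pot}
Fix $T$ so that Lemma~\ref{windowlem}(ii) holds at every station. Let $A$ be a limit in distribution of a subsequence of $A^N$.

\textbf{1. $A_i\in\cA(r_i,C)$ with $C=2T\max_j r_j$.} By Lemma~\ref{windowlem}(ii), almost surely $dA_i$ gives mass at most $r_iT$ to each open interval of length $T$ with rational left endpoint. The same then holds for every open interval of length $T$. Any interval $(s,t]$ can be covered by at most $(t-s)/T+2$ consecutive intervals of length $T$ whose endpoints are not atoms. This gives the required bound. Note that $r_im_i<c_i$.

\textbf{2. The average queue lengths converge.} A truncated node never holds more customers than the actual node. The two agree from the first time in $[t_N-L,\infty)$ at which the actual node is empty. By exchangeability and both parts of Lemma~\ref{uilem},
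\[
\lim_{L\to\infty}\limsup_{N\to\infty}\E\,\bigl|\bar Q_i^N(t)-\bar Q_i^{N,L}(t)\bigr|=0.
\]
Let $L\to\infty$ along a sequence of values allowed in Lemma~\ref{llnlem}, and use (\ref{eqtrunc}). We find that, for $t$ outside a countable set, $(A^N,\bar Q_i^N(t))$ converges in distribution to $(A,q_i[A_i](t))$. This holds jointly for all $i$ and finitely many $t$. We enlarge the countable set so that $A$ is almost surely continuous at each remaining $t$.

\textbf{3. $A$ solves (\ref{eq1}), and $H(A)=\rho$.} Let $s<t$ be outside the countable set, and consider the interval $(t_N+s,t_N+t]$. Labels have rate $N$, so the number of arrivals at station $i$, divided by $N$, is $A_i^N(t)-A_i^N(s)+o(1)$ in probability. The number of departures, divided by $N$, is therefore
\[
A_i^N(t)-A_i^N(s)-\bar Q_i^N(t)+\bar Q_i^N(s)+o(1).
\]
By the law of large numbers, those routed to station $j$ number $p_{ij}$ times the total, up to an error $o(N)$ in probability. Part 2 now gives (\ref{eq1}) almost surely for these $s$ and $t$. Using a countable dense set of times and right-continuity, (\ref{eq1}) holds almost surely for all $s$ and $t$. Since $\sum_i\bar Q_i^N(t)=K_N/N$, we also have $H(A)=\rho$.

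\textbf{4. $A$ is an equilibrium.} Conditions 1 and 2 hold by Lemma~\ref{nodelem}, taking for $\varphi$ the minimum of the functions obtained for the separate stations. To check Condition 3, suppose that $\Sigma\subseteq b\Z$, and let $\sigma\in\supp F_i$. Choose a route from station $1$ to itself which visits $i$. On one visit to $i$ we may use either $\sigma$ or $2\sigma$. Subtracting the two sums shows that $\sigma\in b\Z$. As $i$ and $\sigma$ were arbitrary, this contradicts (N3).

By Theorem~\ref{mainthm}, $A=e(\lambda)$ almost surely, where $\ell(\lambda)=\rho$. In particular this equation has a solution, which is unique because $\ell$ is strictly increasing. The limit does not depend on the subsequence. So $A_i^N(t)\to\lambda\pi_it$ in probability, locally uniformly in $t$.

\textbf{5. The nodes become independent.} Fix finitely many nodes and $L>0$. After time $t_N-L$, their labels and requirements form independent Poisson processes. The flows which turn labels into times converge in probability to deterministic linear functions. So the arrival times and requirements converge jointly in distribution to independent marked Poisson processes, of rates $\lambda\pi_i$.

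The states of the truncated nodes at time $t_N$ therefore converge to those of independent $M/G/c_i$ queues started empty $L$ time units earlier. As $L\to\infty$, the latter agree with the stationary queues with probability tending to one, by part 2 of the proof of Lemma~\ref{nodelem}. By Lemma~\ref{uilem}(ii), the truncated nodes agree with the actual nodes with probability tending to one. This proves conclusion 2. Conclusion 3 follows from it and Lemma~\ref{uilem}(i). \qquad\qed
\end{pot}

\subsection{Examples and counterexamples}

If all nodes have one server, the Pollaczek--Khinchine formula makes the equation for $\lambda$ explicit:
\[
\sum_i\left(\lambda\pi_im_i+\frac{(\lambda\pi_i)^2\int\sigma^2F_i(d\sigma)}{2(1-\lambda\pi_im_i)}\right)=\rho.
\]
No randomness is needed in the service times. For example, Theorem~\ref{netthm} applies to a cycle of two stations with constant service times $1$ and $\sqrt2$.

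Assumption (N3) cannot be weakened. If all the $F_i$ and all the initial requirements are concentrated on $b\Z$, then every arrival occurs at a time in $b\Z$. The limiting input then cannot be a Poisson process of positive constant rate.

At a single-server station, (N2) cannot be weakened either. Violation of the hypothesis by heavy tails was already discussed in \cite{rybkoshlosman}. The next result shows that infinite variance brings such a station to a halt.

\begin{thm}
\label{heavythm}
Suppose that $c_i=1$, and that $F_i$ has finite mean and infinite variance. Then, for any sequence of stationary regimes, the mean arrival rate at a node of station $i$ tends to $0$ as $N\to\infty$.
\end{thm}

\begin{pf}
Take $t_N=N$, and let $A$ be a subsequential limit of $A^N$. The random measure $dA_i$ is stationary. By Wald's identity, the mean arrival rate at a node is $\E(A_i^N(1)-A_i^N(0))$. By Lemma~\ref{windowlem}(i), this converges along the subsequence to the intensity of $dA_i$, which is finite.

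Since $\bar Q_i^{N,L}\leq K_N/N$, Lemma~\ref{llnlem} and (\ref{eqtrunc}) give a time $t$ with $q_i[A_i](t)\leq\rho$ almost surely. By the ergodic theorem, $(A_i(t)-A_i(t-s))/s$ has an almost sure limit $\Lambda$ as $s\to\infty$, and $\E\Lambda$ is the intensity.

Suppose that $\Lambda>0$. For large $w$, the label $A_i(t)-w$ arrives after time $t-3w/\Lambda$. If its requirement exceeds $3w/\Lambda$, it is still present at time $t$. As there is one server, so are all later customers who have arrived by then. For large $z$, the label $A_i(t)-z$ is therefore present with probability at least $1-e^{-\psi(z)}$, where
\[
\psi(z)=\int_z^\infty F_i\bigl((3w/\Lambda,\infty)\bigr)\,dw.
\]
The function $\psi$ is finite and tends to $0$. Its integral over $(0,\infty)$ is a positive multiple of the second moment of $F_i$, and so is infinite. By (\ref{eqq}), $q_i[A_i](t)=\infty$, a contradiction. Hence $\Lambda=0$ almost surely, and the intensity is zero. \qquad\qed
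\end{pf}

\section{Concluding remarks}

Closed single-class networks of first-come-first-served nodes have been shown to satisfy the Poisson hypothesis at every load. The first integral was used twice. It identified the two extreme equilibria in the proof of Theorem~\ref{mainthm}, and it kept every station below capacity in Lemma~\ref{windowlem}. The oscillations found in \cite{resonance} for several classes of customers thus have no counterpart in the networks considered here.

Some questions remain. The proof uses compactness, and gives no rate of convergence. At a node with several servers, the stationary queue can have finite mean even when the service time has infinite variance, and we have not determined what happens in that case. Finally, Theorem~\ref{mainthm} makes no reference to a service discipline, so it applies to any other kind of node for which its conditions can be verified.

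\end{document}
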